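\documentclass[a4paper,12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,cite,enumitem,algorithm}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\So}{\mathfrak{so}}
\newcommand{\SO}{\mathsf{SO}}

\title{\bf Constructive conditions for $CP$ symmetry in NHDM potentials and the complexity of finding a real basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give constructive necessary and sufficient conditions for $CP$ symmetry of an $N$-Higgs-doublet potential, for any $N$, when the eigenvalues of the quartic coupling matrix $\Lambda$ are at most threefold degenerate. With polynomially many exact operations, the conditions decide whether the potential has an order-2 $CP$ ($CP2$) symmetry and produce a real basis if it does. They also detect $CP$ symmetries of higher order and spontaneous $CP$ violation in a given vacuum. The bound on the degeneracy is sharp: with fourfold degeneracies, deciding $CP2$ is NP-hard, even for potentials with a manifest order-4 $CP$ symmetry.
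\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

One of the first things to establish about an $N$-Higgs-doublet model (NHDM) is whether its scalar potential conserves $CP$. Complex couplings do not settle the matter, because the potential may be invariant under
\begin{equation}
\label{eq:CP}
\Phi_i(\vec x,t)\to C_{ij}\Phi_j^*(-\vec x,t)
\end{equation}
for some unknown $C\in\mathsf U(N)$. If $CC^*=1$ the symmetry has order 2 and is called $CP2$. It exists exactly when some doublet basis makes all couplings real~\cite{GH}. For $N\geq3$ there are also $CP$-conserving potentials whose $CP$ symmetries all have higher order~\cite{IS,IL}.

The two-doublet case is fully understood~\cite{GH,Nishi,MMN}. For three doublets there are basis-covariant conditions for $CP2$~\cite{Nishi}, for order-4 $CP$ ($CP4$)~\cite{INST} and for other symmetries~\cite{VI}, and the basis invariants were recently studied in~\cite{BR}. The strongest result for general $N$ that we know of is due to Plantey and Solberg~\cite{PS}. They proved that $CP2$ is equivalent to the existence of $N(N-1)/2$ eigenvectors of the quartic coupling matrix $\Lambda$ which are orthogonal to the coupling vectors $L$, $M$ and span the defining representation of $\So(N)$. They also gave an algorithm which searches for these eigenvectors.

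That algorithm leaves several problems open. It looks at subsets of one fixed eigenbasis, so it can miss a symmetry when $\Lambda$ has degenerate eigenvalues; we give an example in section~\ref{sec:ex3}. Degeneracies are typical of symmetric models, such as the $CP4$ and $S_3$ three-doublet models~\cite{INST}, and in later work on custodial symmetry they were treated by solving nonlinear equations numerically~\cite{PS2}. Even without degeneracies, the search falls back on trying all subsets when the structure constants are sparse. Finally, the algorithm does not produce the real basis, and it does not address higher-order $CP$ or spontaneous $CP$ violation.

In this work we solve these problems, for every $N$ and at polynomial cost, for potentials with at most threefold degeneracies (Theorem~\ref{thm:main}). We then prove that fourfold degeneracies make the detection of $CP2$ NP-hard (Theorem~\ref{thm:hard}). The threshold has a simple origin. The linear maps between two planes in doublet space form a four-dimensional space, so an eigenspace of dimension at most three cannot fill it, and this ties the action of $CP$ on one plane to its action on the other.

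Several of our tools come from other settings. Bounded eigenvalue multiplicity makes graph isomorphism tractable~\cite{BGM}, and alternating between guesses and refinements is standard in that subject~\cite{McKay}. For non-degenerate spectra, unitary equivalence of tensors reduces to equations for phases~\cite{Kraus}, which recently led to average-case polynomial algorithms~\cite{CEMQ}. The Smith normal form was applied to NHDM rephasing symmetries in~\cite{IKV}. Our hardness proof uses the fact that exactly one of the three Pauli matrices is imaginary. This idea is due to Klassen and Terhal, who showed that it is NP-complete to decide whether single-qubit Clifford operations can make a two-local Hamiltonian real~\cite{KT}. An analogous result on graph automorphisms of order 2 is in~\cite{Lubiw}.

Section~\ref{sec:formalism} sets up the formalism and proves the two theorems. Section~\ref{sec:algo} turns the conditions into algorithms, section~\ref{sec:examples} gives examples and section~\ref{sec:summary} is a summary. The results needed for three-dimensional eigenspaces are proved in appendix~\ref{app:math}.

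\section{Formalism}
\label{sec:formalism}

For a Hermitian $N\times N$ matrix $X$ let $K(X)=\Phi_i^\dagger X_{ij}\Phi_j$. With $K_0=K(1)$ and $K_a=K(\lambda_a)$, where $\lambda_a$ are the generalized Gell-Mann matrices, the potential reads
\begin{equation}
\label{eq:V}
V=M_0K_0+M_aK_a+\Lambda_0K_0^2+L_aK_0K_a+\Lambda_{ab}K_aK_b .
\end{equation}
We identify $M$ and $L$ with the matrices $M_a\lambda_a$ and $L_a\lambda_a$, and $\Lambda$ with a symmetric operator on the traceless Hermitian matrices. Orthogonality of matrices refers to $\tr(X^\dagger X')$. We also use the form
\begin{equation}
\label{eq:YZ}
V=Y_{ij}\,\Phi_i^\dagger\Phi_j+Z_{ijkl}\,(\Phi_i^\dagger\Phi_j)(\Phi_k^\dagger\Phi_l),
\qquad Y_{ij}=Y_{ji}^*,\quad Z_{ijkl}=Z_{klij}=Z_{jilk}^* .
\end{equation}
The coefficients are unique, since the bilinears obey no linear or quadratic relations.

The transformation~\eqref{eq:CP} defines an antiunitary operator $Jx=Cx^*$ on $\CC^N$, and an antilinear map $\theta X=JXJ^{-1}$ on matrices which satisfies
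\begin{equation}
\label{eq:theta}
\theta(XX')=(\theta X)(\theta X'),\qquad \theta(X^\dagger)=(\theta X)^\dagger,\qquad \tr\theta X=(\tr X)^* .
\end{equation}
In particular $\theta$ acts orthogonally on Hermitian matrices. As $K(X)\to K(\theta^{-1}X)$, the operator $J$ is a $CP$ symmetry if and only if
\begin{equation}
\label{eq:inv}
\theta M=M,\qquad \theta L=L,\qquad \theta\Lambda=\Lambda\theta .
\end{equation}
It is a $CP2$ symmetry if in addition $J^2=1$, that is $C=C^T$. If $U$ is a unitary symmetry of $V$, we call the $CP$ symmetries $J$ and $UJU^\dagger$ \emph{equivalent}. They have the same order.

Costs are counted in operations on exact numbers. Arithmetic operations, comparisons and radicals have unit cost, and finding the roots of a polynomial has a cost polynomial in its degree. ``Polynomial cost'' means polynomial in $N$.

\subsection[Covariant framework for constructing $CP$ symmetries]{Covariant framework for constructing \boldmath$CP$ symmetries}
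\label{sec:cells}

For an eigenspace $W_\lambda$ of $\Lambda$, let $W_\lambda^{LM}$ be the subspace orthogonal to $L$ and $M$. The \emph{degeneracy} of the potential is
\begin{equation}
m=\max_\lambda\,\dim W_\lambda^{LM},
\end{equation}
which is at most the largest multiplicity of an eigenvalue of $\Lambda$. By~\eqref{eq:inv}, every $CP$ symmetry preserves $W_\lambda^{LM}$. The orthogonal complement of $W_\lambda^{LM}$ in $W_\lambda$ is spanned by the projections of $L$ and $M$, so it is fixed pointwise, and we divide it into orthogonal lines. These lines, the non-zero spaces $W_\lambda^{LM}$ and the line through the identity matrix will be called \emph{cells}. We use only the following properties.
\begin{itemize}
\item The cells are mutually orthogonal, span the Hermitian matrices and have dimension at most $\max(m,1)$.
\item Every $CP$ symmetry maps each cell $W$, and hence its complex span $W_\CC$, onto itself.
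\item $\Lambda$ is a scalar on each traceless cell, and $L$, $M$ lie in the sum of the one-dimensional cells.
\end{itemize}

\subsubsection{Necessary and sufficient conditions}

Let $Q$ and $Q'$ be unitary matrices with columns $u_i$ and $u_i'$. The antiunitary operators with $Ju_i\propto u_i'$ for all $i$ are given by
\begin{equation}
\label{eq:ansatz}
Ju_i=z_iu_i',\qquad C=Q'\diag(z_1,\dots,z_N)\,Q^T,\qquad |z_i|=1 .
\end{equation}
Let $Y,Z$ be the coefficients~\eqref{eq:YZ} of $V(Q\Phi)$, and $Y',Z'$ those of $V(Q'\Phi)$. Invariance under $J$ means $V(Q\Phi)=V(Q'\diag(z)\Phi^*)$, that is
\begin{equation}
\label{eq:phases}
z_i^*z_j\,Y'_{ij}=Y_{ij}^*,\qquad z_i^*z_jz_k^*z_l\,Z'_{ijkl}=Z_{ijkl}^*
\end{equation}
for all indices, without summation. Since $Q^\dagger CQ^*=Q^\dagger Q'\diag(z)$, the condition $C=C^T$ becomes
\begin{equation}
\label{eq:order2}
(Q^\dagger Q')_{ij}\,z_j=(Q^\dagger Q')_{ji}\,z_i .
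\end{equation}
These equations are linear in the angles $\arg z_i$. Our main result is that a short list of pairs $(Q,Q')$ accounts for all $CP$ symmetries.

\begin{theorem}
\label{thm:main}
For an NHDM potential with $m\leq3$ one can compute, at polynomial cost, a list $\mathcal L$ of pairs $(Q,Q')$ with the following properties.
\begin{itemize}
\item The potential has a $CP$ symmetry if and only if~\eqref{eq:phases} has a solution for some pair in $\mathcal L$. Every $CP$ symmetry is equivalent to one obtained from such a solution through~\eqref{eq:ansatz}.
\item The potential has a $CP2$ symmetry if and only if~\eqref{eq:phases} and~\eqref{eq:order2} have a common solution for some pair in $\mathcal L$.
\item $\mathcal L$ has at most $N$ members if $m\leq1$, at most $4N^2$ if $m=2$, and $O(N^4)$ if $m=3$.
\end{itemize}
Both conditions can be tested at polynomial cost, which includes constructing $C$ and, for $CP2$, a real basis.
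\end{theorem}

\begin{proof}
Let $\mathcal L$ consist of the pairs of bases given by Proposition~\ref{prop:bases} below, applied to each pair of vectors given by Proposition~\ref{prop:vector}. The bounds in these Propositions multiply to the stated lengths. By Proposition~\ref{prop:frames}, any $CP$ symmetry is equivalent to one to which both Propositions apply. The latter has the form~\eqref{eq:ansatz} for some pair in $\mathcal L$, so its phases solve~\eqref{eq:phases}, and also~\eqref{eq:order2} if it has order 2. Conversely, any solution defines a symmetry of the required kind. The equations for the phases are solved at polynomial cost in section~\ref{sec:phases}.

If $J^2=1$, let $x$ run over a basis of $\CC^N$ as a real vector space. The vectors $x+Jx$ are fixed by $J$, span $\CC^N$ over $\CC$ and have real inner products. The Gram--Schmidt process therefore gives an orthonormal basis of fixed vectors. In this basis $C=1$, so all couplings are real.
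\end{proof}

\subsubsection[Spontaneous $CP$ violation]{Spontaneous \boldmath$CP$ violation}
\label{sec:scpv}

A vacuum is determined up to gauge transformations by the Hermitian matrix $\rho_{ij}=\langle\Phi_j\rangle^\dagger\langle\Phi_i\rangle$, so it preserves $J$ if and only if $\theta\rho=\rho$. This has the same form as the conditions on $L$ and $M$. We may therefore treat the traceless part of $\rho$ as a third vector when defining the cells, which cannot increase $m$, and impose the first equation in~\eqref{eq:phases} on $\rho$ as well as on $Y$. With the same proof, Theorem~\ref{thm:main} then decides whether the vacuum preserves some $CP$ symmetry, or some $CP2$ symmetry, of the potential.

For a neutral vacuum $\rho\propto vv^\dagger$, and we know beforehand that $Jv\propto v$. Proposition~\ref{prop:vector} is then not needed, and the length of $\mathcal L$ is bounded independently of $N$.

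\subsection{Constructing the list}
\label{sec:list}

Throughout this section $m\leq3$, and we set $\kappa=1,2,8$ for $m\leq1$, $m=2$, $m=3$, respectively. A \emph{frame} of a cell $W$ is a pair $(E_a)$, $(E_a')$ of orthonormal bases of $W_\CC$. We say that $J$ \emph{fits} the frame if $\theta E_a\propto E_a'$ for all $a$.

\begin{prop}
\label{prop:frames}
At polynomial cost one can list at most $\kappa$ frames for each cell, such that every $CP$ symmetry is equivalent to one which fits a listed frame of every cell.
\end{prop}

\begin{proof}
A one-dimensional cell needs one frame. Next, suppose $\theta$ maps a real plane with orthonormal basis $X_1,X_2$ onto one with orthonormal basis $X_1',X_2'$. In these bases $\theta$ is a reflection or a rotation, so
\begin{equation}
\label{eq:plane}
\theta(X_1\pm iX_2)\propto X_1'\pm iX_2'\qquad\text{or}\qquad\theta(X_1\pm iX_2)\propto X_1'\mp iX_2' .
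\end{equation}
Hence two frames suffice for a two-dimensional cell. Two also suffice for a three-dimensional cell once the image of one line is known, by~\eqref{eq:plane} for the orthogonal planes.

Proposition~\ref{prop:classes} in the appendix divides the three-dimensional cells into classes of two types. In a class of type (a), each cell has a known non-empty set of at most four lines which every $CP$ symmetry permutes. The first line has at most four possible images, which gives at most eight frames.

In a class of type (b), fix a line $\ell$ in the base cell $W_0$. An orthogonal map of a three-dimensional space preserves some line. By Proposition~\ref{prop:classes}, a unitary symmetry $U$ rotates the line preserved by $\theta$ onto $\ell$, and acts trivially on the cells outside the class. Then $UJU^\dagger$ preserves $\ell$, and hence the line $\psi_W\ell$ in each cell $W$ of the class, so two frames suffice. The action on the other cells is unchanged, so the classes can be treated one after another.
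\end{proof}

We call a $CP$ symmetry \emph{adapted} if it fits a listed frame of every cell. For $m\geq2$, trying all combinations of frames could take exponentially long. We now show that only $O(\log N)$ frames have to be guessed.

Both constructions below produce unprimed objects together with primed candidates for their images under $J$. A branch is dropped whenever the primed construction fails to mirror the unprimed one, for instance when two dimensions differ. This never happens on a branch where all guesses are correct.

\begin{prop}
\label{prop:vector}
At polynomial cost one can list at most $N^{1+\log_2\kappa}$ pairs of unit vectors $(v,v')$, such that every adapted $J$ satisfies $Jv\propto v'$ for one of them.
\end{prop}

\begin{proof}
We build a tree whose nodes are pairs $(S,S')$ of subspaces of equal dimension $d$, with root $(\CC^N,\CC^N)$. A node is correct for $J$ if $JS=S'$. The nodes with $d=1$ form the list.

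Let $d\geq2$, and let $P_S$ be the orthogonal projector onto $S$. Since the cells span all matrices over $\CC$, we can choose a cell $W$ such that not every operator in $P_SWP_S$ is a scalar on $S$. For each listed frame of $W$, choose $a$ such that $P_SE_aP_S$ is not a scalar on $S$. Let $A\neq0$ be its traceless part as an operator on $S$, and define $A'$ in the same way from $E_a'$ and $S'$. If the node is correct and $J$ fits the frame, then
\begin{equation}
JAJ^{-1}=\omega A',\qquad|\omega|=1 .
\end{equation}
There are two cases.
\begin{itemize}
\item $A^\dagger A$ is not a scalar. Let $S_1$ be an eigenspace of $A^\dagger A$ of least dimension, so $\dim S_1\leq d/2$. Then $J$ maps $S_1$ to the eigenspace $S_1'$ of $A'^\dagger A'$ with the same eigenvalue. We create the child $(S_1,S_1')$.
\item $A^\dagger A$ is a scalar. Then $A$ is a non-zero, traceless multiple of a unitary operator, so $S$ is the sum of $r\geq2$ eigenspaces of $A$. These are mapped by $J$ to the $r$ eigenspaces of $A'$. Let $S_1$ be one of least dimension, so $\dim S_1\leq d/r$. We create at most $r$ children, one for each possible image of $S_1$.
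\end{itemize}
Every node with $d\geq2$ that is correct for an adapted $J$ thus has a correct child.

Let $\gamma=1+\log_2\kappa$. By induction on $d$, a node of dimension $d$ contributes at most $d^\gamma$ pairs to the list. Indeed, each of the at most $\kappa$ frames contributes at most
\begin{equation}
r\,(d/r)^\gamma\leq2^{1-\gamma}d^\gamma=d^\gamma/\kappa
\end{equation}
pairs, where we take $r=2$ in the first case. The tree has depth at most $\log_2N$, so the total cost is polynomial.
\end{proof}

\begin{prop}
\label{prop:bases}
Given unit vectors $(v,v')$, one can list at polynomial cost at most $b$ pairs of orthonormal bases $(u_i)$, $(u_i')$, such that every adapted $J$ with $Jv\propto v'$ satisfies $Ju_i\propto u_i'$, for all $i$, for one of them. Here $b=1$, $4$, $54\cdot8^3$ for $m\leq1$, $m=2$, $m=3$, respectively.
\end{prop}

\begin{proof}
We maintain two orthogonal decompositions of $\CC^N$ into \emph{blocks}, paired so that $JS=S'$ on the correct branch. Number the cells $W_1,W_2,\dots$, and let $T_j$ be the complex span of $W_1v,\dots,W_jv$, with $T_0=0$. Define $T_j'$ in the same way from $v'$. Then $JT_j=T_j'$, and the last $T_j$ is $\CC^N$. The initial blocks are the non-zero spaces $T_j\cap T_{j-1}^\perp$ and their primed partners. They have dimension at most $\max(m,1)$, so we are done if $m\leq1$.

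If we know the image of a proper non-zero subspace of a block, we also know the image of its orthogonal complement in the block, and we can \emph{split} the block. Suppose the largest blocks have dimension $d\in\{2,3\}$. We show how to split all of them with a bounded number of branches.

\emph{Step 1: a map between two blocks.} Choose a block $S$ of dimension $d$. For every other block $T$ of dimension $d$, choose a cell $W$ with $P_SW_\CC P_T\neq0$. Let $F_1,\dots,F_n$ be an orthonormal basis of this space, so $1\leq n\leq3$, and define
\begin{equation}
\mathcal E_T:\operatorname{End}(S)\to\operatorname{End}(T),\qquad
\mathcal E_T(X)=\sum_{\mu=1}^nF_\mu^\dagger XF_\mu .
\end{equation}
This map does not depend on the choice of orthonormal basis. Define $F_\mu'$ and $\mathcal E_T'$ from $P_{S'}W_\CC P_{T'}$. The $\theta F_\mu$ form an orthonormal basis of the latter space, and therefore
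\begin{equation}
\label{eq:Ecov}
\theta\,\mathcal E_T(X)=\mathcal E_T'(\theta X).
\end{equation}

\emph{Step 2: some $\mathcal E_T$ takes only scalar values.} Take orthonormal bases of $S$, with labels $p,q$, and of $T$, with labels $\alpha,\beta$. In $\operatorname{Hom}(T,S)$, the orthogonal projector onto the span of the $F_\mu$ has the entries
\begin{equation}
\Pi_{p\alpha,q\beta}=\sum_\mu(F_\mu)_{p\alpha}(F_\mu)_{q\beta}^*=\mathcal E_T\big(|q\rangle\langle p|\big)_{\beta\alpha}.
\end{equation}
If $\mathcal E_T$ takes only scalar values, then $\Pi=\pi\otimes1$, where $\pi=\frac1d\sum_\mu F_\mu F_\mu^\dagger$ is a projector on $S$. Comparing ranks,
\begin{equation}
\label{eq:threshold}
d\cdot\operatorname{rank}\pi=n\leq3 ,
\end{equation}
so $\pi$ has rank one. Since $\theta\pi=\frac1d\sum_\mu F_\mu'F_\mu'^\dagger$ is known, we split $S$ without branching. We then return to Step 1 if a block of dimension $d$ remains.

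\emph{Step 3: every $\mathcal E_T$ takes a non-scalar value.} This includes the case where $S$ is the only block of dimension $d$. We first split $S$ by guessing. Choose a cell $W$ with $P_SWv\neq0$, and in each listed frame choose $a$ with $P_SE_av\neq0$. If $J$ fits the frame, then $JP_SE_av\propto P_{S'}E_a'v'$, which splits a line off $S$. Repeating this on the remainder, we obtain with at most $\kappa^{d-1}$ branches orthonormal bases of $S$ and $S'$ such that $Js_p=\zeta_ps_p'$. The phases $\zeta_p$ are unknown.

Now consider another block $T$ of dimension $d$. Since $\mathcal E_T(X^\dagger)=\mathcal E_T(X)^\dagger$, there are $p\leq q$ such that $\mathcal E_T(s_ps_q^\dagger)$ has a non-zero traceless part $B$. Let $B'$ be the traceless part of $\mathcal E_T'(s_p's_q'^\dagger)$. By~\eqref{eq:Ecov},
\begin{equation}
JBJ^{-1}=\omega_{pq}B',\qquad\omega_{pq}=\zeta_p\zeta_q^* .
\end{equation}
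If $B$ is singular as an operator on $T$, then $J\ker B=\ker B'$ splits $T$. Otherwise $\omega_{pq}^d\det B'=(\det B)^*$ leaves $d$ possible values of $\omega_{pq}$. Once the value is known, any eigenvalue $\xi$ of $B$ gives
\begin{equation}
J\ker(B-\xi)=\ker(\omega_{pq}B'-\xi^*),
\end{equation}
which splits $T$ because $B$ is not a scalar. The numbers $\omega_{pq}$ do not depend on $T$, and $\omega_{pp}=1$. We therefore branch at most once for each pair $p<q$, however many blocks $T$ there are.

All blocks of dimension $d$ have now been split, using at most $\kappa^{d-1}d^{\,d(d-1)/2}$ branches. This is $27\kappa^2$ for $d=3$ and $2\kappa$ for $d=2$. After treating $d=3$, if it occurs, and then $d=2$, all blocks are lines, and the bound $b$ follows.
\end{proof}

\subsection{Fourfold and larger degeneracies}
\label{sec:hard}

With a four-dimensional cell, the rank count~\eqref{eq:threshold} would allow $\pi=1$ for $d=2$. The actions of $J$ on different two-dimensional blocks can then be independent. This freedom is enough to encode a hard combinatorial problem.

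\begin{theorem}
\label{thm:hard}
Deciding whether an NHDM potential has a $CP2$ symmetry is NP-hard when $N$ is part of the input. This holds even for potentials which have $m\leq4$, have couplings $Y,Z$ with rational real and imaginary parts, are bounded from below, and are manifestly $CP4$ symmetric.
\end{theorem}

\begin{proof}
We reduce from positive one-in-three satisfiability, which is NP-complete~\cite{Schaefer,GJ}. An instance consists of $n$ clauses $(x_{c1},x_{c2},x_{c3})$, $c=1,\dots,n$, each made of three distinct Boolean variables. The question is whether some assignment makes exactly one variable true in every clause.

Let $N=2n+1$ and divide the coordinates as $\CC^N=S_0\oplus S_1\oplus\dots\oplus S_n$, with $\dim S_0=1$ and $\dim S_c=2$ for $c\geq1$. Let $P_c$ be the projectors and $\sigma_a^c$ the Pauli matrices on $S_c$. For each variable $x$ define
\begin{equation}
\mathcal D_x=\operatorname{Span}\{\sigma_a^c:\ x_{ca}=x\},\qquad X_x=\sum_{(c,a):\,x_{ca}=x}\sigma_a^c .
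\end{equation}
The traceless Hermitian matrices are the orthogonal sum of the following subspaces:
\begin{itemize}
\item for each $x$, the line $\RR X_x$ and orthogonal lines spanning its complement in $\mathcal D_x$;
\item orthogonal lines spanning the traceless combinations of the $P_c$;
\item for each $0\leq c<c'\leq n$, the space of real symmetric matrices and the space of imaginary antisymmetric matrices supported on the blocks $(c,c')$ and $(c',c)$.
\end{itemize}
Each has dimension at most four. Number them $\mu=1,2,\dots$, choose orthogonal bases $\mathcal B_\mu$ with entries in $\mathbb Q(i)$, and set
\begin{equation}
\label{eq:Vhard}
V=\sum_{c=1}^nc\,K(P_c)+K_0^2+\sum_\mu\mu\sum_{X\in\mathcal B_\mu}\frac{2K(X)^2}{\tr X^2}.
\end{equation}
This potential can be written down in polynomial time, and its quartic part is at least $K_0^2$. The $\mu$-th subspace is the eigenspace of $\Lambda$ with eigenvalue $\mu$, so $m\leq4$. Moreover $L=0$, and the eigenspaces of the matrix $M$ are the $S_c$.

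Let $C=1\oplus C_1\oplus\dots\oplus C_n$ with real orthogonal $C_c$. Then $\theta X=CX^*C^T$ fixes every $P_c$ and preserves the subspaces of the third kind. By~\eqref{eq:inv}, $C$ gives a $CP$ symmetry whenever $\theta$ is a scalar on each $\mathcal D_x$. The choice $C_c=i\sigma_2$ reverses every $\sigma_a^c$ and has order 4, so $V$ is always $CP4$ symmetric.

Suppose the instance has a solution. Take $C_c=\sigma_3$, $1$ or $\sigma_1$ when the true variable of clause $c$ is in position $a=1$, $2$ or $3$, respectively. Then $\theta$ reverses $\sigma_a^c$ and fixes the other two Pauli matrices on $S_c$. Thus $\theta=-1$ on $\mathcal D_x$ for true $x$ and $\theta=1$ for false $x$. As $C=C^T$, this is a $CP2$ symmetry.

Conversely, let $J$ be any $CP2$ symmetry. From $\theta M=M$ it follows that $J$ preserves each $S_c$. Each $X_x$ spans an eigenspace of $\Lambda$, so $\theta X_x=\epsilon_xX_x$ with $\epsilon_x=\pm1$. Restricting this to $S_c$ gives $\theta\sigma_a^c=\epsilon_{x_{ca}}\sigma_a^c$. Since $J^2=1$, it acts on $S_c$ as complex conjugation in some orthonormal basis. Hence, on the traceless Hermitian operators on $S_c$, the map $\theta$ has eigenvalues $(1,1,-1)$. Declaring $x$ true when $\epsilon_x=-1$ makes exactly one variable true in each clause.
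\end{proof}

Unless $\mathrm P=\mathrm{NP}$, therefore, neither the conditions of~\cite{PS} nor any complete set of basis-invariant conditions for $CP2$ can be evaluated in polynomial time for all potentials. For $m\geq4$ one can still use the following elementary criterion. It replaces a unitary unknown by an invertible one, in the spirit of the reductions between tensor isomorphism problems in~\cite{LW}. We regard $Z$ as the operator on $\CC^N\otimes\CC^N$ with entries $Z_{(ik),(jl)}=Z_{ijkl}$.

\begin{prop}
\label{prop:general}
For any $m$, the potential has a $CP2$ symmetry if and only if
\begin{equation}
\label{eq:quadrics}
YC=CY^*,\qquad Z\,(C\otimes C)=(C\otimes C)\,Z^*
\end{equation}
has an invertible complex symmetric solution $C$. If $C=UDU^T$ is a Takagi factorization of such a solution, with $U$ unitary and $D$ positive diagonal, then $V(U\Phi)$ has real couplings.
\end{prop}

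\begin{proof}
If $V(U\Phi)$ has real couplings, then $C=UU^T$ solves~\eqref{eq:quadrics}. Conversely, let $C=UDU^T$ be a solution and $\tilde Y=U^\dagger YU$. The first equation becomes $\tilde Y_{ij}D_{jj}=D_{ii}\tilde Y_{ij}^*$. Taking moduli gives $D_{ii}=D_{jj}$ whenever $\tilde Y_{ij}\neq0$, so $\tilde Y$ is real. The same argument with $U\otimes U$ and $D\otimes D$ applies to $Z$.
\end{proof}

The unknown $C$ is never conjugated in~\eqref{eq:quadrics}. Together with $t\det C=1$ for an extra unknown $t$, it is a polynomial system over $\CC$ which Gr\"obner bases can decide, though not in general at polynomial cost.

\section{Algorithms}
\label{sec:algo}

The test of Theorem~\ref{thm:main} has two parts: building the list $\mathcal L$ as in section~\ref{sec:list}, and solving for the phases for each of its members. We describe the second part and then assemble the whole.

\subsection{Solving for the phases}
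\label{sec:phases}

Each of the $O(N^4)$ equations~\eqref{eq:phases} and~\eqref{eq:order2} can be written as $\alpha\prod_jz_j^{n_j}=\beta$ with integers $|n_j|\leq2$. It has no solution if $|\alpha|\neq|\beta|$, and is empty if $\alpha=\beta=0$. The remaining equations form a system
\begin{equation}
\label{eq:binomial}
\prod_jz_j^{A_{ij}}=g_i,\qquad|g_i|=1,
\end{equation}
with an integer matrix $A$. Its Smith normal form $GAH$ is diagonal with non-zero entries $\delta_1,\dots,\delta_r$. The unimodular integer matrices $G$ and $H$ can be computed in polynomial time, so their entries have polynomially many digits~\cite{KB}. With $z_j=\prod_kw_k^{H_{jk}}$ and $\tilde g_i=\prod_kg_k^{G_{ik}}$, the system is equivalent to
\begin{equation}
\label{eq:snf}
w_i^{\delta_i}=\tilde g_i\quad(i\leq r),\qquad1=\tilde g_i\quad(i>r).
\end{equation}
The powers are evaluated by repeated squaring. Algorithm~\ref{alg:phases} therefore has polynomial cost.

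\begin{algorithm}[!ht]
\caption{Solving the equations for the phases}
\label{alg:phases}
\begin{enumerate}[align=left,label=\fbox{\arabic*}]
\item If an equation has $|\alpha|\neq|\beta|$, return False. Discard those with $\alpha=\beta=0$.
\item Bring the remaining system~\eqref{eq:binomial} to the form~\eqref{eq:snf}.
\item If $\tilde g_i\neq1$ for some $i>r$, return False.
\item Set $w_i=\tilde g_i^{1/\delta_i}$ for $i\leq r$ and $w_i=1$ otherwise, and return $z$.
\end{enumerate}
\end{algorithm}

\subsection[Detecting $CP$ and finding a real basis]{Detecting \boldmath$CP$ and finding a real basis}

Algorithm~\ref{alg:main} is the complete test for $CP2$. To test for a $CP$ symmetry of unrestricted order, omit~\eqref{eq:order2} and return only $C$. To test a vacuum, include $\rho$ as in section~\ref{sec:scpv}.

\begin{algorithm}[!ht]
\caption{Deciding $CP2$ and constructing a real basis for $m\leq3$}
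\label{alg:main}
\begin{enumerate}[align=left,label=\fbox{\arabic*}]
\item Diagonalize $\Lambda$, form the cells and list their frames (Proposition~\ref{prop:frames}).
\item List the pairs $(v,v')$ (Proposition~\ref{prop:vector}).
\item For each of them, list the pairs $(Q,Q')$ (Proposition~\ref{prop:bases}).
\item For each $(Q,Q')$, apply Algorithm~\ref{alg:phases} to~\eqref{eq:phases} and~\eqref{eq:order2}. If it finds a solution, return $C=Q'\diag(z)Q^T$ and an orthonormal basis of vectors with $Cx^*=x$.
\item If no pair gives a solution, return False.
\end{enumerate}
\end{algorithm}

\subsection{Numerical considerations}

The algorithm involves no search through subsets of eigenvectors and no identification of Lie algebras, so sparse structure constants cause no difficulty. It can also apply when $m\geq4$. A large cell may be divided into the eigenspaces of any symmetric operator on it that commutes with all $CP$ symmetries, such as $X\mapsto MX+XM$ followed by projection onto the cell. The proofs hold as soon as all resulting cells have dimension at most three.

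The costs in Theorem~\ref{thm:main} refer to exact arithmetic. We claim no bound on bit complexity and have not analysed rounding errors. A positive answer can always be verified by inserting $C$ into the potential, whereas a negative answer relies on correct decisions about ranks and degeneracies. The reduction in Theorem~\ref{thm:hard} uses only rational numbers of polynomial size. A polynomial algorithm for $m=4$, whether in bits or in exact operations, would thus solve every problem in NP at polynomial cost of the same kind.

\section{Examples}
\label{sec:examples}

\subsection[$N=3$: a twofold degenerate potential]{\boldmath$N=3$: a twofold degenerate potential}
\label{sec:ex3}

Let $G_1=\diag(1,2,-3)$, $G_2=\diag(5,-4,-1)$ and
\begin{equation}
V=-K_0+K_0^2+K(G_1)^2+K(G_2)^2+4|\Phi_1^\dagger\Phi_2|^2+8|\Phi_2^\dagger\Phi_3|^2+12|\Phi_1^\dagger\Phi_3|^2 .
\end{equation}
The couplings are real, and $L=M=0$. The matrices $G_1$ and $G_2$ are eigenvectors of $\Lambda$ with eigenvalues $7$ and $21$. The eigenvalues $1$, $2$, $3$ belong to the three planes spanned by
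\begin{equation}
X_{ij}(\alpha)=e^{i\alpha}e_ie_j^\dagger+e^{-i\alpha}e_je_i^\dagger,\qquad ij=12,\ 23,\ 13,
\end{equation}
where $e_i$ are the coordinate vectors. Thus $m=2$.

After normalization, one valid input to the subset search of~\cite{PS} consists of $G_1$, $G_2$, the matrices $X_{12}(\alpha)$ and $X_{23}(\beta)$ with $\alpha,\beta\in\{0,\frac\pi2\}$, and $X_{13}(\gamma)$ with $\gamma\in\{\frac\pi4,\frac{3\pi}4\}$. No three of them span the defining representation of $\So(3)$. Its elements are singular, which excludes $G_1$ and $G_2$. Two vectors from the same plane generate the representation $\mathbf2+\mathbf1$. For one vector from each plane, the relation
\begin{equation}
[X_{12}(\alpha),X_{23}(\beta)]=iX_{13}\big(\alpha+\beta-\tfrac\pi2\big)
\end{equation}
requires $\gamma=\alpha+\beta-\frac\pi2$ modulo $\pi$, which fails. With this eigenbasis the search wrongly reports that there is no $CP2$ symmetry. The theorem of~\cite{PS} is not affected, since another eigenbasis satisfies it.

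In Algorithm~\ref{alg:main}, the cell $\RR G_1$ gives $A^\dagger A\propto\diag(1,4,9)$, so we may take $v=v'=e_1$. The initial blocks of Proposition~\ref{prop:bases} are the three coordinate lines, whichever bases are used in the planes. Hence $Q=Q'=1$, and $z=(1,1,1)$ solves~\eqref{eq:phases} and~\eqref{eq:order2}.

\subsection[$N=7$ and $N=9$: fourfold degenerate potentials]{\boldmath$N=7$ and $N=9$: fourfold degenerate potentials}

The clauses $(x_1,x_2,x_3)$, $(x_1,x_2,x_4)$, $(x_1,x_3,x_4)$ are satisfied by taking only $x_1$ true. The corresponding seven-doublet potential~\eqref{eq:Vhard} has the $CP2$ symmetry $C=1\oplus\sigma_3\oplus\sigma_3\oplus\sigma_3$.

Now add the clause $(x_2,x_3,x_4)$. Every variable occurs three times, so the number of true entries in the four clauses is a multiple of three and cannot be four. The resulting nine-doublet potential has no real basis. It is nevertheless $CP4$ symmetric, so all its $CP$-odd invariants vanish.

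\section{Summary}
\label{sec:summary}

We have determined how much degeneracy an efficient test for $CP2$ can tolerate. For $m\leq3$ and any number of doublets, all $CP$ symmetries are obtained, up to equivalence, from $O(N^4)$ systems of linear equations for phases. This decides $CP2$, $CP$ of unrestricted order and spontaneous $CP$ violation in a given vacuum at polynomial cost, and it yields the real basis whose construction was left open in~\cite{PS}. For $m=4$ the existence of a real basis is NP-hard to decide.

The hard potentials all conserve $CP$, and the difficulty lies only in finding a symmetry of order 2. It remains open whether $CP$ conservation itself can be decided at polynomial cost for each fixed $m\geq4$.

\appendix
\section{Additional mathematical results}
\label{app:math}

Here all cells have dimension at most three. A real tensor whose indices belong to cells is \emph{covariant} if every $CP$ symmetry maps it to plus or minus itself. Products and contractions of covariant tensors are covariant, and so is the Levi-Civita tensor $\epsilon$ of a three-dimensional cell. By~\eqref{eq:theta}, for any three cells, not necessarily distinct, the trilinear forms
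\begin{equation}
\label{eq:tau}
\operatorname{Re}\tr(XX'X''),\qquad\operatorname{Im}\tr(XX'X''),\qquad X\in W,\ X'\in W',\ X''\in W'',
\end{equation}
are covariant. An \emph{anchor} of a three-dimensional cell $W$ is a covariant tensor with at most four indices, all in $W$, which is not invariant under $\SO(W)$.

\begin{prop}
\label{prop:axes}
From an anchor of $W$ one can compute a non-empty set of at most four lines in $W$ which every $CP$ symmetry permutes.
\end{prop}

\begin{proof}
Decompose the anchor under $\SO(W)$. It has a non-zero component of spin $1\leq l\leq4$, which we write as a real harmonic polynomial $h$ of degree $l$. By Sylvester's theorem on Maxwell multipoles~\cite{Dennis}, there are real non-zero vectors $a_1,\dots,a_l$, unique up to order and rescaling, such that $h(x)-\prod_i(a_i\cdot x)$ is divisible by $x\cdot x$. They are obtained from the $2l$ zeros of $h$ on the complex conic $x\cdot x=0$. One of the maps $\pm\theta|_W$ is a rotation, and it sends $h$ to $\pm h$. By uniqueness it permutes the lines $\RR a_i$, and so does $\theta$.
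\end{proof}

\begin{prop}
\label{prop:local}
Let $\tau\neq0$ be a covariant trilinear form on $W\times W'\times W''$, with $\dim W=3$. At bounded cost one finds, possibly after exchanging the last two arguments, one of the following:
\begin{enumerate}[label=(\roman*)]
\item an anchor of $W$;
\item a covariant isometry $\varphi':W\to W'$ and a covariant vector $0\neq u\in W''$, such that $\tau(x,\varphi'y,z)=(x\cdot y)(u\cdot z)$;
\item covariant isometries $\varphi':W\to W'$ and $\varphi'':W\to W''$, such that $\tau(x,\varphi'y,\varphi''z)$ is a constant multiple of $\epsilon(x,y,z)$.
\end{enumerate}
\end{prop}

\begin{proof}
In orthonormal bases write $\tau(x,y,z)=\sum_ax_a\,y^TA_az$. Consider the covariant linear maps $\nu':\wedge^2W\to\wedge^2W'$ and $\nu'':\wedge^2W\to\wedge^2W''$ given by
\begin{equation}
\nu'_{ab}=A_aA_b^T-A_bA_a^T,\qquad\nu''_{ab}=A_a^TA_b-A_b^TA_a .
\end{equation}

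Suppose both vanish. Then $A_aA_b^TA_cA_d^T$ is totally symmetric in $a,b,c,d$. The matrices $A_aA_b^T$ are therefore symmetric and commute, so they span a space of dimension at most $\dim W'\leq3$. Their Gram matrix $G_{ab,cd}=\tr(A_aA_b^TA_cA_d^T)$ is non-zero, totally symmetric and of rank at most three. A non-zero, totally symmetric, $\SO(W)$-invariant tensor is a multiple of $\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}$, which has rank six. Hence $G$ is an anchor.

Otherwise we may assume $\nu'\neq0$. If $\nu'^T\nu'$ is not a scalar on $\wedge^2W$, it is an anchor. If it is a scalar, then $\nu'$ is a multiple of an isometry, which forces $\dim W'=3$. Identifying $\wedge^2W$ with $W$ and $\wedge^2W'$ with $W'$ through $\epsilon$, we obtain a covariant isometry $\varphi':W\to W'$.

Define $B:W''\to W\otimes W$ by $(x\otimes y)\cdot Bz=\tau(x,\varphi'y,z)$. Either $BB^T$ is an anchor or it commutes with $\SO(W)$. In the second case the image of $B$ is a non-zero invariant subspace of $W\otimes W=\mathbf1+\mathbf3+\mathbf5$ of dimension at most three. If it is $\mathbf1$, we have (ii). If it is $\mathbf3=\wedge^2W$, then $BB^T$ is a scalar there by Schur's lemma. So $B$ is a multiple of an isometry from $W''$ onto $\wedge^2W\cong W$, and its inverse gives (iii).
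\end{proof}

\begin{prop}
\label{prop:classes}
At polynomial cost the three-dimensional cells can be partitioned into classes, each with a base cell $W_0$ and covariant isometries $\psi_W:W_0\to W$ onto its members, and each class can be assigned one of two types.
\begin{enumerate}[label=(\alph*)]
\item Each cell of the class has a known non-empty set of at most four lines which every $CP$ symmetry permutes.
\item For every $R\in\SO(W_0)$ the potential has a unitary symmetry $U$, such that $X\mapsto UXU^\dagger$ equals $\psi_WR\psi_W^{-1}$ on each cell $W$ of the class and is the identity on all other cells.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:local} to every non-zero form~\eqref{eq:tau} whose first cell is three-dimensional. Form the graph whose vertices are the three-dimensional cells and whose edges are the isometries found, allowing loops and multiple edges. The classes are its connected components. Define the $\psi_W$ by composing edges, or their inverses, along a spanning tree.

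A cell of a given class has an anchor in each of the following situations:
\begin{itemize}
\item outcome (i) occurred for a cell of the class;
\item outcome (ii) gave a vector $u$ in a cell of the class;
\item for some edge $\varphi:W\to W'$ of the class, the orthogonal map $\psi_{W'}^{-1}\varphi\,\psi_W$ is not $\pm1$, and hence does not commute with $\SO(W_0)$.
\end{itemize}
We then apply Proposition~\ref{prop:axes} and transport the lines with the $\psi_W$, which gives type (a).

Suppose none of these situations occurs. For $R\in\SO(W_0)$, let $\hat R$ be the orthogonal map on Hermitian matrices described in (b). It is a rotation on each cell of the class, and $\hat R\varphi=\varphi\hat R$ for every edge $\varphi$ of the class.

We claim that $\hat R$ preserves every form~\eqref{eq:tau}. This is clear if the form is zero or none of its cells is in the class. Otherwise, by cyclicity of the trace, we may assume that the first cell is in the class, and the outcome was (ii) or (iii). In case (ii), $\hat R$ preserves $x\cdot y$ and acts trivially on the cell containing $u$, which lies outside the class. In case (iii), all three cells are in the class, and rotations preserve $\epsilon$.

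The complex-linear extension of $\hat R$ thus preserves both $\tr(XX')$ and $\tr(XX'X'')$, which implies $\hat R(XX')=(\hat RX)(\hat RX')$. It also commutes with Hermitian conjugation. Every such automorphism of the full matrix algebra has the form $X\mapsto UXU^\dagger$ with $U$ unitary. Finally, $\hat R$ commutes with $\Lambda$ because it preserves every cell, and it fixes $L$ and $M$ because it is trivial on the one-dimensional cells. So $U$ is a symmetry of the potential, and the class is of type (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{GH} J.~F.~Gunion and H.~E.~Haber, \emph{Conditions for CP-violation in the general two-Higgs-doublet model}, Phys. Rev. D \textbf{72} (2005) 095002 [hep-ph/0506227].

\bibitem{IS} I.~P.~Ivanov and J.~P.~Silva, \emph{A CP-conserving multi-Higgs model without real basis}, arXiv:1512.09276.

\bibitem{IL} I.~P.~Ivanov and M.~Laletin, \emph{Multi-Higgs models with CP-symmetries of increasingly high order}, Phys. Rev. D \textbf{98} (2018) 015021 [arXiv:1804.03083].

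\bibitem{Nishi} C.~C.~Nishi, \emph{CP violation conditions in N-Higgs-doublet potentials}, Phys. Rev. D \textbf{74} (2006) 036003 [hep-ph/0605153].

\bibitem{MMN} M.~Maniatis, A.~von Manteuffel and O.~Nachtmann, \emph{CP violation in the general two-Higgs-doublet model: a geometric view}, Eur. Phys. J. C \textbf{57} (2008) 719.

\bibitem{INST} I.~P.~Ivanov, C.~C.~Nishi, J.~P.~Silva and A.~Trautner, \emph{Basis-invariant conditions for CP symmetry of order 4}, Phys. Rev. D \textbf{99} (2019) 015039 [arXiv:1810.13396].

\bibitem{VI} I.~de Medeiros Varzielas and I.~P.~Ivanov, \emph{Recognizing symmetries in a 3HDM in a basis-independent way}, Phys. Rev. D \textbf{100} (2019) 015008.

\bibitem{BR} E.~Bryan and A.~Rajaraman, \emph{The Hilbert series and the flavor invariants of the 3HDM}, arXiv:2604.18895.

\bibitem{PS} R.~Plantey and M.~Aa.~Solberg, \emph{Computable conditions for order-2 CP symmetry in NHDM potentials}, arXiv:2404.02004.

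\bibitem{PS2} R.~Plantey and M.~Aa.~Solberg, \emph{Representation-theoretical characterization of canonical custodial symmetry in NHDM potentials}, arXiv:2407.05085.

\bibitem{BGM} L.~Babai, D.~Yu.~Grigoryev and D.~M.~Mount, \emph{Isomorphism of graphs with bounded eigenvalue multiplicity}, Proc. 14th ACM STOC (1982) 310.

\bibitem{McKay} B.~D.~McKay, \emph{Practical graph isomorphism}, Congr. Numer. \textbf{30} (1981) 45.

\bibitem{Kraus} B.~Kraus, \emph{Local unitary equivalence of multipartite pure states}, Phys. Rev. Lett. \textbf{104} (2010) 020504.

\bibitem{CEMQ} J.~Chizewer, S.~Everett, D.~Mithal and Y.~Qiao, \emph{Random tensor isomorphism under orthogonal and unitary actions}, arXiv:2603.27128.

\bibitem{IKV} I.~P.~Ivanov, V.~Keus and E.~Vdovin, \emph{Abelian symmetries in multi-Higgs-doublet models}, J. Phys. A \textbf{45} (2012) 215201.

\bibitem{KT} J.~Klassen and B.~M.~Terhal, \emph{Two-local qubit Hamiltonians: when are they stoquastic?}, Quantum \textbf{3} (2019) 139 [arXiv:1806.05405].

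\bibitem{Lubiw} A.~Lubiw, \emph{Some NP-complete problems similar to graph isomorphism}, SIAM J. Comput. \textbf{10} (1981) 11.

\bibitem{Schaefer} T.~J.~Schaefer, \emph{The complexity of satisfiability problems}, Proc. 10th ACM STOC (1978) 216.

\bibitem{GJ} M.~R.~Garey and D.~S.~Johnson, \emph{Computers and Intractability}, Freeman (1979), problem LO4.

\bibitem{LW} V.~Lysikov and M.~Walter, \emph{Complexity theory of orbit closure intersection for tensors: reductions, completeness, and graph isomorphism hardness}, arXiv:2411.04639.

\bibitem{KB} R.~Kannan and A.~Bachem, \emph{Polynomial algorithms for computing the Smith and Hermite normal forms of an integer matrix}, SIAM J. Comput. \textbf{8} (1979) 499.

\bibitem{Dennis} M.~R.~Dennis, \emph{Canonical representation of spherical functions: Sylvester's theorem, Maxwell's multipoles and Majorana's sphere}, J. Phys. A \textbf{37} (2004) 9487.

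\end{thebibliography}

\end{document}
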